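# A short proof of the construction of uniformly most powerful Bayesian tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian test is uniformly most powerful if no other alternative hypothesis makes the Bayes factor more likely to exceed a given threshold, whatever the data-generating parameter. Johnson (2013) showed how to construct such tests for one-sided hypotheses in one-parameter exponential families. In this article, his result is obtained from the sign of the exponent in a single formula for the Bayes factor. The argument treats all priors and both directions of testing at once, and it avoids an averaging step that is not valid as written in earlier proofs. The same formula yields a converse.

## 1. Introduction

In the theory of Neyman and Pearson (1933), the size of a test is fixed and the rejection region is chosen to maximize power. Johnson (2013) proposed a Bayesian analogue, the uniformly most powerful Bayesian test (UMPBT), in which an evidence threshold is fixed and the prior under the alternative hypothesis is chosen instead. His main result, Lemma 1 of that paper, states that in a one-parameter exponential family a UMPBT is found by minimizing an explicit function of the parameter. The result has since been used in the theory of e-values [e.g., Grünwald, de Heide and Koolen (2024), Wang et al. (2026)]. The purpose of this article is to give it a simpler proof.

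Two earlier proofs are known to me. Johnson (2013) first optimizes over simple alternatives. He then extends the comparison to composite alternatives by averaging the indicator functions of rejection regions, and finally appeals to a reversal of inequalities for the other directions of testing. Nikooienejad and Johnson (2021), whose aims are broader, use the same averaging to prove a criterion based on nested rejection regions. They specialize it to intervals, then to differentiable monotone likelihood ratios, and then to exponential families.

The averaging step requires care. Both proofs treat the probability that a Bayes factor exceeds the threshold as the prior average of the corresponding probabilities for simple alternatives. This is implicit in equations (12)–(13) of the first paper, and explicit in the proof of Theorem 1 in the arXiv version of the second. A small example shows that the two quantities differ.

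Suppose that one Bernoulli variable $X$ is observed, that the null success probability is $0.1$ and that the threshold is 3. Let the alternative assign equal weight to $p=0.2$ and $p=0.8$.

*Table 1. Bayes factors against $p=0.1$ under three alternatives*

| Alternative | $X=0$ | $X=1$ |
|---|---|---|
| $p=0.2$ | 8/9 | 2 |
| $p=0.8$ | 2/9 | 8 |
| Equal mixture | 5/9 | 5 |

If $p_t$ is the true success probability, Table 1 shows that the Bayes factor for the mixture exceeds 3 with probability $p_t$. The average of the probabilities for its two components is only $p_t/2$, so the average is not even an upper bound.

The earlier proofs are easily repaired by the observation that a Bayes factor cannot exceed the supremum of the likelihood ratios that it averages [Edwards, Lindman and Savage (1963); see also Berger and Sellke (1987)]. That observation also makes most of their steps unnecessary. The proof below combines it with the critical value introduced by Johnson (2013), and uses nothing else.

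To fix notation, let $f(\mathbf x\mid\theta)$, $\theta\in\Theta$, denote the sampling density, and let the null hypothesis be $H_0:\theta=\theta_0$. An alternative hypothesis is a probability distribution $\pi$ on a given nonempty set $\Theta_1\subset\Theta$, and its Bayes factor is

$$
\mathrm{BF}_\pi(\mathbf x)=\int_{\Theta_1}\frac{f(\mathbf x\mid\theta)}{f(\mathbf x\mid\theta_0)}\,\pi(d\theta). \tag{1}
$$

For a threshold $\gamma>0$, the set $\{\mathbf x:\mathrm{BF}_\pi(\mathbf x)>\gamma\}$ is called the rejection region of $\pi$.

**Definition** [Johnson (2013)]. A prior $\pi_1$ on $\Theta_1$ defines a UMPBT($\gamma$) if

$$
\mathbf P_{\theta_t}(\mathrm{BF}_{\pi_1}>\gamma)\ \ge\ \mathbf P_{\theta_t}(\mathrm{BF}_{\pi}>\gamma) \tag{2}
$$

for every $\theta_t\in\Theta$ and every prior $\pi$ on $\Theta_1$.

Section 2 contains the proof, followed by two further consequences of the formula on which it rests. Binomial and normal tests are considered in Section 3 and other models in Section 4. Section 5 compares the proof with its predecessors.

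## 2. One-parameter exponential family models

Let $\mathbf x=(x_1,\ldots,x_n)$ be an i.i.d. sample from the density or mass function

$$
f(x\mid\theta)=h(x)\exp[\eta(\theta)T(x)-A(\theta)],\qquad \theta\in\Theta\subset\mathbb R, \tag{3}
$$

on the common sample space $\{h>0\}$, where $\eta$ is monotonic. Put $u=1$ if $\eta$ is increasing and $u=-1$ if it is decreasing.

The test is one-sided. Put $v=1$ if the alternatives require $\theta>\theta_0$ and $v=-1$ if they require $\theta<\theta_0$, so that $\Theta_1=\{\theta\in\Theta:v(\theta-\theta_0)>0\}$. Following Johnson (2013), define

$$
g_\gamma(\theta,\theta_0)=\frac{\log\gamma+n[A(\theta)-A(\theta_0)]}{\eta(\theta)-\eta(\theta_0)},\qquad\theta\in\Theta_1. \tag{4}
$$

As in that paper, this definition presupposes that $\eta(\theta)\ne\eta(\theta_0)$ on $\Theta_1$.

**Lemma 1** [Johnson (2013)]. *Let $\gamma>0$. Every prior $\pi_1$ that assigns probability one to*

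$$
\Theta^*=\operatorname*{arg\,min}_{\theta\in\Theta_1}\ uv\,g_\gamma(\theta,\theta_0)
$$

*defines a UMPBT($\gamma$).*

**Proof.** Put

$$
S=uv\sum_{i=1}^nT(x_i),\qquad G(\theta)=uv\,g_\gamma(\theta,\theta_0),\qquad w(\theta)=uv[\eta(\theta)-\eta(\theta_0)]>0,
$$

and let $c=\inf_{\Theta_1}G$. Because $(uv)^2=1$, substitution of (3) and (4) in (1) gives, for every prior $\pi$,

$$
\mathrm{BF}_\pi(\mathbf x)=\gamma\int_{\Theta_1}\exp\{w(\theta)[S-G(\theta)]\}\,\pi(d\theta). \tag{5}
$$

If $S\le c$, the exponent is nowhere positive, so $\mathrm{BF}_\pi\le\gamma$ for every $\pi$. If $S>c$, the exponent is positive throughout $\Theta^*$, so $\mathrm{BF}_{\pi_1}>\gamma$. Thus $\mathrm{BF}_\pi>\gamma$ implies $\mathrm{BF}_{\pi_1}>\gamma$, and (2) follows. $\square$

The priors in this proof are arbitrary, the minimizer need not be unique, and the integral in (5) may be infinite. No continuity or differentiability is required. The proof also identifies the rejection region of the UMPBT as $\{S>c\}$.

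When $\gamma\ge1$, the competing prior may in addition place mass at $\theta_0$, or at any point where $\eta(\theta)=\eta(\theta_0)$. The likelihood ratio there is $1\le\gamma$, so the argument is unchanged.

### 2.1. Further properties of UMPBTs

The results of this subsection are not needed for Lemma 1. The first determines when priors outside its scope can be optimal, and what happens if $\Theta^*$ is empty. The notation is as above, and $c$ may equal $-\infty$.

**Lemma 2.**

1. *If $\mathbf P_{\theta_0}(c<S\le b)=0$ for some real $b>c$, then every prior concentrated on the nonempty set $\{\theta\in\Theta_1:G(\theta)\le b\}$ defines a UMPBT($\gamma$).*
2. *If there is no such $b$, then a prior defines a UMPBT($\gamma$) only if it is concentrated on $\Theta^*$.*

**Proof.** All distributions in the family (3) have the same null sets. Under the assumption of the first statement, the events $\{S>b\}$ and $\{S>c\}$ therefore agree almost surely under every $\theta_t$. By (5), a prior concentrated on $\{G\le b\}$ rejects whenever $S>b$, and no prior rejects unless $S>c$. This proves the first statement.

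For the second, let $\pi$ define a UMPBT($\gamma$), and write the right-hand side of (5) as $B(S)$, where $B$ is a nondecreasing function on $\mathbb R$. Fix $s>c$. Because $\mathbf P_{\theta_0}(c<S\le s)>0$, there is a $\theta\in\Theta_1$ with $\mathbf P_{\theta_0}(G(\theta)<S\le s)>0$. If $B(s)\le\gamma$, then $\pi$ rejects only when $S>s$, and the point mass at $\theta$ is strictly more powerful. Hence $B(s)>\gamma$ for all $s>c$.

By (1) and Tonelli's theorem, $E_{\theta_0}[B(S)]=1$. Since $\mathbf P_{\theta_0}(S>c)>0$, it follows that $B(s)$ is finite for some $s>c$. Dominated convergence now gives

$$
\gamma\le\lim_{s\downarrow c}B(s)=\gamma\int_{\Theta_1}\exp\{w(\theta)[c-G(\theta)]\}\,\pi(d\theta),
$$

where $\exp(-\infty)=0$. The integrand equals 1 on $\Theta^*$ and is less than 1 elsewhere, so $\pi(\Theta^*)=1$. $\square$

Together, the lemmas show that a UMPBT($\gamma$) exists if and only if $G$ attains its infimum or the distribution of $S$ has a gap immediately above $c$.

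Formula (5) also yields the known description of the optimal alternative by a Kullback–Leibler divergence [Grünwald, de Heide and Koolen (2024), Section 4.1]. Let

$$
K(\theta',\theta)=E_{\theta'}\log\frac{f(x_1\mid\theta')}{f(x_1\mid\theta)},
$$

and suppose that $\theta^*\in\Theta_1$ satisfies

$$
nK(\theta^*,\theta_0)=\log\gamma. \tag{6}
$$

Finiteness of this divergence makes $T$ integrable under $\theta^*$. Apply (5) to the point mass at $\theta$, take logarithms and then take expectations under $\theta^*$. The left-hand side becomes $nK(\theta^*,\theta_0)-nK(\theta^*,\theta)$, so (6) gives

$$
G(\theta)=E_{\theta^*}(S)+\frac{nK(\theta^*,\theta)}{w(\theta)}. \tag{7}
$$

The last term is nonnegative by Jensen's inequality and vanishes at $\theta=\theta^*$. Therefore $\theta^*\in\Theta^*$ and $c=E_{\theta^*}(S)$.

## 3. Examples

The two principal examples of Johnson (2013) illustrate the two cases of Lemma 2.

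### 3.1. Test of a binomial proportion

Let $S\sim\operatorname{Bin}(n,p)$, and consider a test of $p=p_0$ against $p>p_0$. Equation (6) reads

$$
p\log\frac{p}{p_0}+(1-p)\log\frac{1-p}{1-p_0}=\frac{\log\gamma}{n}.
$$

For $n=10$, $p_0=0.3$ and $\gamma=3$, its solution in $(p_0,1)$ is $p\approx0.525$, the value reported by Johnson. By (7), $c\approx5.25$, so the test rejects when at least six successes are observed.

Because $S$ takes finitely many values, the first case of Lemma 2 always applies. A UMPBT($\gamma$) thus exists for every $\gamma>0$, even when $\Theta^*$ is empty.

### 3.2. Test of a normal mean with known variance

Let the observations be $N(\mu,\sigma^2)$, and consider a test of $\mu=\mu_0$ against $\mu>\mu_0$. Here $S=\sum x_i$ and

$$
G(\mu)=\frac{\sigma^2\log\gamma}{\mu-\mu_0}+\frac n2(\mu+\mu_0).
$$

For $\gamma>1$, the unique minimizer is $\mu_0+\delta$, where $\delta=\sigma\sqrt{2\log(\gamma)/n}$, and the test rejects when $\bar x>\mu_0+\delta$. By the second case of Lemma 2, this point mass is the only prior that defines a UMPBT($\gamma$). For $\gamma\le1$, $G$ is strictly increasing on $(\mu_0,\infty)$, and no UMPBT($\gamma$) exists.

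This example also shows why the competing priors in Johnson's result must respect the direction of the test. For $\gamma>1$, the point mass at $\mu_0-\delta$ rejects when $\bar x<\mu_0-\delta$. It would violate (2) whenever the true mean is below $\mu_0$.

## 4. Extensions to other models

The proof of Lemma 1 uses only that the log likelihood ratio has the form $w(\theta)S(\mathbf x)-a(\theta)$ with $w>0$. In any such model, (5) holds with $G=(\log\gamma+a)/w$. The observations need not be independent and $\theta$ need not be a scalar. The exact extensions in Section 4 of Johnson (2013) are therefore covered by the same proof.

For a vector exponential family in which only one natural parameter differs between the hypotheses, and does so in a fixed direction, this form is immediate.

For the linear model, suppose that $\mathbf y\sim N(\mathbf X_{-p}\boldsymbol\beta_{-p}+\mathbf x_p\beta_p,\sigma^2\mathbf I)$, with $\sigma^2$ known and $\mathbf x_p\neq\mathbf 0$. Consider a test of $\beta_p=0$ against $\beta_p>0$. Under both hypotheses, let $\boldsymbol\beta_{-p}\sim N(\mathbf 0,\sigma^2\boldsymbol\Sigma)$ independently of $\beta_p$. Then

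$$
\mathbf y\mid\beta_p\sim N(\mathbf x_p\beta_p,\sigma^2\mathbf V),\qquad \mathbf V=\mathbf I+\mathbf X_{-p}\boldsymbol\Sigma\mathbf X_{-p}'.
$$

Writing $q=\mathbf x_p'\mathbf V^{-1}\mathbf x_p$, formula (5) holds with

$$
S=\mathbf x_p'\mathbf V^{-1}\mathbf y,\qquad w(\beta_p)=\frac{\beta_p}{\sigma^2},\qquad G(\beta_p)=\frac{\sigma^2\log\gamma}{\beta_p}+\frac{q\beta_p}{2}.
$$

For $\gamma>1$, the minimizer is $\beta_p=\sqrt{2\sigma^2\log(\gamma)/q}$. Its rejection region contains that of every competing prior on $\beta_p>0$, so it is optimal for all true values of the regression coefficients.

## 5. Discussion

Lemma 1, the function $g_\gamma$ and the idea of minimizing a critical value are due to Johnson (2013). The role of a largest rejection region among simple alternatives was made explicit by Nikooienejad and Johnson (2021). Their arguments are already elementary, and the simplification offered here consists in placing the critical value inside the integral that defines the Bayes factor.

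Once this is done, no preliminary result for simple alternatives is needed, and there is no indicator function to average or integral over the sample space to evaluate. The separate sign cases disappear, as do the intermediate criteria and differentiability assumptions of the later proof. What remains is identity (5) and the comparison of $S$ with $c$. This comparison applies directly to composite priors, both as competitors and as optimal alternatives, which is where the earlier arguments were incomplete.
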